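\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Prob}{P}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\br}{br}
\newcommand{\T}{\mathcal{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{The Escape model on quasi-transitive graphs and on general trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A prey spreads to the vacant vertices of a graph at rate $1$. A predator spreads at rate $\lambda>1$, both to vacant vertices and to those held by the prey. Kordzakhia found the critical value $\lambda_c$ for survival of the prey on a homogeneous tree. We prove that every quasi-transitive graph has a critical value, and that $\lambda_c>1$ if and only if the graph has exponential growth. On an arbitrary tree we show that $\lambda_c=(2b-1)+\sqrt{(2b-1)^2-1}$, where $b$ is the branching number. At $\lambda_c$ itself both outcomes occur, and for spherically symmetric trees of regular growth we find the threshold between them.
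\end{abstract}

\section{Introduction}

In the Escape model a prey (type $1$) and a faster predator (type $2$) spread over an infinite, connected, locally finite graph $G$. A vertex is either vacant or holds one particle. Across each edge, a particle of type $1$ colonizes a vacant neighbor at rate $1$. A particle of type $2$ takes over a neighbor that is vacant or of type $1$ at rate $\lambda>1$. There are no other transitions.

We write $A(t)$ and $B(t)$ for the sets held by the two types at time $t$. The initial sets are finite, non-empty and disjoint. Type $1$ \emph{survives} if it visits infinitely many vertices, and \emph{dies out} otherwise. When the degrees are bounded, survival means that $A(t)\neq\emptyset$ for all $t$. A configuration is \emph{non-trivial} if $A(0)$ meets an infinite component of $G\setminus B(0)$. For $1\le b\le\infty$ put
\[
\Lambda(b)=(2b-1)+\sqrt{(2b-1)^2-1}.
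\]
This function is increasing, and $\Lambda(1)=1$.

Kordzakhia \cite{Kord} proved that the critical value on the homogeneous tree of degree $d+1$ is $\Lambda(d)$. Bordenave \cite{Bor} extended the extinction part to trees of upper growth rate at most $d$, and the survival part to trees that contain, in a coarse sense, regular trees of growth close to $d$. He also proved extinction at the critical value on Galton--Watson trees. Shorter proofs of critical extinction were given in \cite{Kort} and, for regular trees, in \cite{DJT}. The last three papers treat \emph{chase-escape}, the variant in which the predator cannot enter vacant vertices; on trees it leads to the same survival problem. For graphs with cycles, \cite{DJT} gives an extinction criterion that counts self-avoiding paths.

On $\mathbb{Z}^d$ the shape theorem shows that the prey of the Escape model dies out for every $\lambda>1$. The contrast between trees and lattices persists when the prey can turn into predators \cite{FS}. Coexistence at unequal rates is known on transitive hyperbolic graphs for models in which each type blocks the other \cite{CS}, but here the prey blocks nothing. Our main result determines the quasi-transitive graphs on which a slower prey can survive. The growth rate $\gr(G)$ and the branching number $\br(\T)$ are recalled in Section \ref{sec:prelim}.

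\begin{theorem}\label{thm:main}
Let $G$ be quasi-transitive with maximal degree $\Delta$. There is a number $\lambda_c\in[1,\infty)$ such that, from every non-trivial configuration, type $1$ survives with positive probability if $1<\lambda<\lambda_c$ and dies out almost surely if $\lambda>\lambda_c$. It satisfies
\[
\gr(G)^{1/(4\Delta^2)}\le\lambda_c\le\Lambda\big(\gr(G)^{e\Delta}\big).
\]
In particular, $\lambda_c>1$ if and only if $G$ has exponential growth.
\end{theorem}

Thus a slower prey can survive on hyperbolic tilings, on the product of a regular tree of degree at least $3$ with $\mathbb{Z}^d$, and on amenable graphs such as those of lamplighter groups. It cannot survive on a group of intermediate growth. The survival statement also holds for chase-escape (Section \ref{sec:construction}).

On trees no symmetry is needed, and the critical value is explicit.

\begin{theorem}\label{thm:tree}
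Let $G$ be any locally finite tree with a non-trivial configuration. Let $b$ be the largest branching number of an infinite component of $G\setminus B(0)$ that meets $A(0)$. Type $1$ survives with positive probability if $1<\lambda<\Lambda(b)$, and dies out almost surely if $\lambda>\Lambda(b)$.
\end{theorem}

For a tree $\T$ with root $\rho$, the \emph{standard configuration} has $A(0)=\{\rho\}$ and $B(0)=\{\rho^-\}$, where $\rho^-$ is an extra vertex attached to $\rho$. Let $C_n$ be the $n$th level of $\T$. For a measure $\mu$ on the rays from $\rho$, let $\mu(v)$ be the mass of the rays through $v$.

\begin{theorem}\label{thm:crit}
Let $1<b<\infty$, $\lambda=\Lambda(b)$ and $\alpha_c=\frac32\big(6\pi^2(1-1/b)\big)^{1/3}$. Start from the standard configuration on a locally finite tree $\T$.
\begin{enumerate}
\item[(a)] If some probability measure on the rays satisfies $\mu(v)\le Kb^{-|v|}e^{-\alpha|v|^{1/3}}$ for all $v$, with $\alpha>\alpha_c$, then type $1$ survives with positive probability.
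\item[(b)] If $\#C_n\le Kb^ne^{\alpha n^{1/3}}$ for all $n$, with $\alpha<\alpha_c$, then type $1$ dies out almost surely.
\end{enumerate}
\end{theorem}

A spherically symmetric tree with $\#C_n=b^ne^{(\alpha+o(1))n^{1/3}}$ has critical value $\Lambda(b)$. At that value the prey can survive if $\alpha>\alpha_c$ (take $\mu$ uniform), and cannot if $\alpha<\alpha_c$. Part (b) contains the known critical extinction on homogeneous and Galton--Watson trees.

The symmetry in Theorem \ref{thm:main} cannot be dropped. The last section ends with a nonamenable graph of bounded degree on which the prey dies out for every $\lambda>1$. We do not find the exact value of $\lambda_c$, or the behavior at $\lambda_c$, on a general quasi-transitive graph. Theorem \ref{thm:crit} leaves open the case $\alpha=\alpha_c$ and trees of irregular growth.

The main work is the lower bound in Theorem \ref{thm:main}. We construct a measure on deterministic routes, spread so thinly that the territory of the predator has vanishing mass. A second moment argument then shows that the prey can follow one of the routes. The construction borrows from Furstenberg's theorem on subperiodic trees \cite{Fur} and from Lyons' use of lexicographically first geodesics \cite{Ly95}. The second moment over pairs of random paths is in the style of \cite{BPP}. Theorem \ref{thm:tree} is in the spirit of Lyons and Pemantle \cite{LyPe}. Theorem \ref{thm:crit} combines Kortchemski's random walk representation \cite{Kort} with an adaptation of Jaffuel's barrier argument for branching random walks \cite{Jaf}, where the constant of the form $\alpha_c$ appears.

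\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and trees}
Let $|x,y|$ be the graph distance. Fix a root $\rho$, and put $|y|=|\rho,y|$, $C_n=\{y:|y|=n\}$ and $D(x,r)=\{y:|x,y|\le r\}$. If the degrees are at most $\Delta$, then $\#D(x,r)\le\Delta^{r+1}$. The letter $K$ denotes finite constants that may change from line to line.

A graph is \emph{quasi-transitive} if its automorphism group has finitely many orbits of vertices. In that case $\gr(G)=\lim\,(\#D(\rho,n))^{1/n}$ exists by submultiplicativity. \emph{Exponential growth} means $\gr(G)>1$, which forces $\Delta\ge3$.

In a rooted tree, $v^-$ is the parent of $v$, and $\T_+(v)$ is the subtree formed by $v$ and its descendants. A \emph{cutset} is a finite set of vertices that meets every ray from the root. The \emph{branching number} of an infinite tree is
\[
\br(\T)=\sup\Big\{b\ge1:\ \inf_{\Pi\text{ cutset}}\ \sum_{v\in\Pi}b^{-|v|}>0\Big\}.
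\]
We use the following facts from \cite{Ly90} and \cite[Chapters 1 and 3]{LP}. The number $\br(\T)$ does not depend on the root. For each $n$ it equals $\br(\T_+(v))$ for some $v\in C_n$. If $1\le b<\br(\T)$, there is a probability measure on the rays with $\mu(v)\le Kb^{-|v|}$ for all $v$.

\subsection{Construction of the Escape process}\label{sec:construction}
Give each ordered pair of neighbors a Poisson process of type $1$ arrows with rate $1$, and one of type $2$ arrows with rate $\lambda$. All these processes are independent. A \emph{type $i$ path} is a right-continuous vertex-valued function of time that has finitely many jumps in bounded intervals and jumps only along type $i$ arrows. It may ignore arrows.

Let $B(t)$ be the set of positions at time $t$ of the type $2$ paths that start in $B(0)$. Let $A(t)$ be the set of positions at time $t$ of the type $1$ paths $X$ that start in $A(0)$ and satisfy $X(u)\notin B(u)$ for all $u\le t$. This pair has the required transition rates. The construction has two immediate consequences.

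\begin{enumerate}
\item[(M)] The survival probability is non-decreasing in $A(0)$, and non-increasing in $B(0)$ and in $\lambda$.
\item[(H)] Let $S$ be a finite subset of a component of $G\setminus B(0)$ that meets $A(0)$. With positive probability, $B(1)=B(0)$ and $A(1)\supset S$.
\end{enumerate}

If chase-escape is built from the same arrows, its predators stay inside $B(t)$. Hence its prey set contains $A(t)$, and survival in the Escape model implies survival in chase-escape.

\section{The Richardson model on a quasi-transitive graph}

This section concerns the type $1$ arrows alone. The set reached by the paths from $x$ is the Richardson process with rate $1$. Let $T(x,y)$ be the time at which it reaches $y$, and put
\[
p_t(x,y)=\Prob[T(x,y)\le t],\qquad m(x,y)=\E T(x,y).
\]
Then $m(x,y)\le|x,y|$, and $m$ satisfies the triangle inequality by the strong Markov property. Disjoint time intervals are independent, so
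\begin{equation}\label{eq:conv}
p_{t+u}(x,z)\le\sum_yp_t(x,y)\,p_u(y,z).
\end{equation}

Suppose that the degrees are at most $\Delta$. The expected number of paths that follow a given walk of length $n$ during $[0,t]$ is $t^n/n!$. Therefore
\begin{equation}\label{eq:long}
\Prob[\text{some path from $x$ uses at least $\ell$ arrows in }[0,t]]\le\sum_{n\ge\ell}\frac{(\Delta t)^n}{n!}\le e^{e\Delta t-\ell}.
\end{equation}
For $\frac12\le a\le1$ define $Z_t(a)=\sup_x\sum_yp_t(x,y)^a$. The same count and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:half}
Z_t(a)\le Z_t(1/2)\le\sum_{n\ge0}\Delta^n\Big(\frac{t^n}{n!}\Big)^{1/2}\le\sqrt2\,e^{\Delta^2t}.
\end{equation}
By \eqref{eq:conv}, $Z_t(a)$ is submultiplicative in $t$. Hence
\[
F(a)=\lim_{t\to\infty}\frac1t\log Z_t(a)=\inf_{t>0}\frac1t\log Z_t(a)
\]
exists. The number $\Phi=F(1)$ is the growth rate of the expected volume of the Richardson process, and $F(a)\ge\Phi$. If $|x,y|\le n$, then $p_n(x,y)$ is at least the probability that a Poisson variable of mean $n$ is at least $n$. This is bounded away from zero, so on a quasi-transitive graph
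\begin{equation}\label{eq:Phi}
\Phi\ge\log\gr(G).
\end{equation}

The first proposition is an exponential form of a variance bound of Aldous \cite{Ald}, and its proof follows his.

\begin{proposition}\label{prop:laplace}
Let $G$ be a tree or a graph of bounded degree. For every $u>-1$,
\[
\E e^{-uT(x,y)}\le(1+u)^{-m(x,y)}.
\]
On a tree $m(x,y)=|x,y|$. If the degrees are at most $\Delta$, then $m(x,y)\ge(|x,y|-1)/(e\Delta)$.
\end{proposition}

The second proposition constructs the routes. Given $s>0$ and a sequence of vertices $(x_k)_{k\ge0}$, not necessarily adjacent, define the costs
\[
c_k=-\log p_s(x_{k-1},x_k)\ge0,\qquad \bar c_k=c_1+\dots+c_k.
\]

\begin{proposition}\label{prop:routes}
Let $G$ be quasi-transitive with exponential growth, and let $0<\delta\le\min(\Phi,\frac1{10})$. There are $s\ge1/\delta$, $K<\infty$ and a probability measure $\mu$ on sequences $(x_k)_{k\ge0}$, with $x_0$ fixed, that have the following properties.
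\begin{enumerate}
\item[(i)] For every $k$ and $y$, at most one initial segment $(x_0,\dots,x_k)$ with $x_k=y$ has positive measure.
\item[(ii)] Every initial segment satisfies
\[
\mu(x_0,\dots,x_k)\le K\exp\{-(\Phi-\delta)sk-(1-\delta)\bar c_k\}.
\]
\item[(iii)] For $\mu$-almost every sequence and all $k\ge1$,
\[
\bar c_k\le3\Delta^2sk+K\qquad\text{and}\qquad c_k\le10\delta sk+K.
\]
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:laplace}]
On a tree, $T(x,y)$ is a sum of $|x,y|$ independent exponential variables of mean $1$, and equality holds. Assume now that the degrees are bounded.

Let $h(S)$ be the expected time to reach $y$ from a finite non-empty set $S$. Suppose $y\notin S$. For a neighbor $z\notin S$ of $S$, let $n_z$ be the number of edges from $S$ to $z$, and let $\delta_z=h(S)-h(S\cup\{z\})$. Then $0\le\delta_z\le1$, because the mean waiting time for an arrow from $S$ to $z$ is at most $1$. Conditioning on the first jump gives $\sum_zn_z\delta_z=1$.

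Put $r=\sum_zn_z\ge1$. Since $(1+u)^{\delta_z}\le1+u\delta_z$, we have
\[
\frac{r}{r+u}\sum_z\frac{n_z}{r}(1+u)^{\delta_z}\le1.
\]
Let $t_j$ be the jump times of the Richardson process and $S_j$ its successive states. The last inequality says that $e^{-ut_j}(1+u)^{-h(S_j)}$, stopped when $y$ is reached, is a supermartingale. Fatou's lemma gives the first claim.

By \eqref{eq:long}, $p_t(x,y)\le e^{e\Delta t-|x,y|}$. Integrating $1-p_t(x,y)$ over $0\le t\le|x,y|/(e\Delta)$ gives the lower bound on $m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:routes}]
Put $a=1-\delta$ and $F=F(a)$. Choose $s\ge1/\delta$ so large that
\begin{equation}\label{eq:scale}
Z_s(a)\le e^{(F+\delta^2)s},
\end{equation}
and write $p=p_s$. The \emph{weight} of a sequence $(x_0,\dots,x_k)$ is $\prod_{i=1}^kp(x_{i-1},x_i)=e^{-\bar c_k}$. Let $Q_k(x,y)$ be the largest weight of a $k$-step sequence from $x$ to $y$. The maximum is attained, by finitely many sequences, because the weights are positive and summable. Put $W_0=1$ and
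\[
W_k=\max_x\sum_yQ_k(x,y)^a\le Z_s(a)^k.
\]

\emph{Step 1: one sequence per endpoint is enough.} Let $w_k(x,y)$ be the sum of the $a$th powers of the weights of all $k$-step sequences from $x$ to $y$. Then $\sum_yw_k(x,y)\le Z_s(a)^k$. By \eqref{eq:conv},
\[
p_{ks}(x,y)\le Q_k(x,y)^{1-a}\,w_k(x,y).
\]
Raise this to the power $a$, sum over $y$, and apply H\"older's inequality:
\[
e^{Fsk}\le Z_{ks}(a)\le W_k^{1-a}\,Z_s(a)^{ak}.
\]
With \eqref{eq:scale} this gives $W_k\ge e^{(F-a\delta)sk}$. Hence $W_ke^{-(F-\delta)sk}\to\infty$. This sequence therefore has infinitely many record indices $n$, and at each of them
\begin{equation}\label{eq:record}
W_{n-k}\le e^{-(F-\delta)sk}\,W_n\qquad(0\le k\le n).
\end{equation}
There are finitely many orbits. So we may fix a vertex $x_0$ that attains the maximum defining $W_n$ for infinitely many record indices $n$.

\emph{Step 2: the measure.} Enumerate the vertices. Among the $k$-step sequences of largest weight from $x_0$ to $y$, call the lexicographically first one \emph{canonical}. Every initial segment of a canonical sequence is canonical. Otherwise, replacing it would produce a sequence of larger weight, or an earlier sequence of the same weight.

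For $n$ as in Step 1, let $\mu_n$ choose $y$ with probability $Q_n(x_0,y)^a/W_n$, and then take the canonical $n$-step sequence to $y$. If that sequence begins with $(x_0,\dots,x_k)$, then $Q_n(x_0,y)\le e^{-\bar c_k}Q_{n-k}(x_k,y)$. Summing over $y$ and using \eqref{eq:record}, we get
\begin{equation}\label{eq:flow}
\mu_n(x_0,\dots,x_k)\le e^{-a\bar c_k}\frac{W_{n-k}}{W_n}\le e^{-(F-\delta)sk-a\bar c_k}.
\end{equation}
For each $k$ the right side is summable over all $k$-step sequences. A diagonal argument and dominated convergence give a probability measure $\mu$ on infinite sequences that also satisfies \eqref{eq:flow}. It charges only canonical initial segments. Since $F\ge\Phi$, it has properties (i) and (ii).

\emph{Step 3: the costs.} We have $a-\frac12\ge\frac25$ and $F\ge\delta$. By \eqref{eq:flow} and \eqref{eq:half},
\[
\mu[\bar c_k>3\Delta^2sk]\le e^{-\frac65\Delta^2sk}Z_s(1/2)^k\le\big(\sqrt2\,e^{-\Delta^2s/5}\big)^k.
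\]
By \eqref{eq:flow} and \eqref{eq:scale},
\[
\mu[c_k>10\delta sk]\le e^{-(F-\delta)sk}Z_s(a)^{k-1}e^{-4\delta sk}Z_s(1/2)\le Z_s(1/2)\,e^{-2\delta sk}.
\]
Both bounds are summable in $k$. By the Borel--Cantelli lemma, for some $K$ the sequences satisfying (iii) have positive measure. Condition $\mu$ on this set. This preserves (i) and changes only the constant in (ii).
\end{proof}

\section{Two independent Richardson models}

We now compare the paths of the two types. Throughout this section and the next,
\[
\theta=\frac{\lambda-1}{2},\qquad \gamma=\frac1{(1+\theta)(1-\theta/\lambda)}=\frac{4\lambda}{(1+\lambda)^2}<1.
\]
Note that $\lambda=\Lambda(1/\gamma)$.

\begin{proposition}\label{prop:upper}
Let $G$ be a tree or a graph of bounded degree. For every initial configuration there is $K$ such that, for all $y$,
\[
\Prob[\text{type $1$ ever visits }y]\le K\gamma^{m(\rho,y)}.
\]
\end{proposition}

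\begin{proof}
Fix $z\in B(0)$. The type $2$ paths from $z$ reach $y$ at time $T'(z,y)/\lambda$, where $T'$ is an independent copy of $T$. If type $1$ visits $y$, then $T(x,y)\le T'(z,y)/\lambda$ for some $x\in A(0)$. By Proposition \ref{prop:laplace}, for a given $x$ this has probability at most
\[
\E e^{-\theta T(x,y)}\;\E e^{\theta T'(z,y)/\lambda}\le(1+\theta)^{-m(x,y)}(1-\theta/\lambda)^{-m(z,y)}.
\]
The numbers $m(x,y)$ and $m(z,y)$ differ from $m(\rho,y)$ by at most $|x|$ and $|z|$ respectively.
\end{proof}

\begin{proposition}\label{prop:escape}
Let $G$ be quasi-transitive with exponential growth, and let $1<\lambda<e^{\Phi/(4\Delta^2)}$. Let $B(t)$ start from $\{\rho\}$. With positive probability there is a type $1$ path $X$, defined on $[0,\infty)$, such that $X(t)\notin B(t)$ for all large $t$.
\end{proposition}

\begin{proof}
Fix $\sigma$ with $\lambda<\sigma<e^{\Phi/(4\Delta^2)}$. For a small $\delta$, take $s$ and $\mu$ from Proposition \ref{prop:routes}, and put $\tau=s/\sigma$. Below, $O(\delta)$ denotes a quantity bounded by $\delta$ times a constant that depends only on $\Delta$ and $\sigma$. The constants $K$ may depend on $\delta$ and $s$, but not on $k$ or $n$.

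\emph{Step 1: following a route.} For a sequence $(x_k)$ put $\ell_k=e\Delta s+c_k+1$. Let $E_k$ be the event that some type $1$ path goes from $x_{k-1}$ at time $(k-1)\tau$ to $x_k$ at time $k\tau$ and uses at most $\ell_k$ arrows. Let $q_k=\Prob[E_k]$.

Arrows of rate $\sigma$ during a time $\tau$ are equivalent to arrows of rate $1$ during a time $s$. By \eqref{eq:long}, arrows of rate $\sigma$ would provide such a path with probability at least $e^{-c_k}-e^{e\Delta s-\ell_k}\ge e^{-c_k-1}$. Arrows of rate $1$ are obtained from them by keeping each arrow with probability $1/\sigma$. Hence $q_k\ge\sigma^{-\ell_k}e^{-c_k-1}$.

Now use (ii), (iii), and the inequalities $e\Delta\le\Delta^2$ and $1\le\delta s$. For every initial segment of positive measure,
\begin{equation}\label{eq:ratio}
\begin{split}
\frac{\mu(x_0,\dots,x_k)}{q_1\cdots q_k}
&\le K\exp\{-(\Phi-\delta)sk+\delta\bar c_k+k+(e\Delta sk+\bar c_k+k)\log\sigma\}\\
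&\le K\exp\{-sk(\Phi-4\Delta^2\log\sigma-O(\delta))\}.
\end{split}
\end{equation}
By (iii) we also have $\ell_k\le L_k$, where $L_k=10\delta sk+K$ is deterministic. Any path that realizes $E_k$ stays in $D(x_k,L_k)$, and
\begin{equation}\label{eq:ball}
\#D(x,2L_k)\le Ke^{O(\delta)sk}\quad\text{for all }x.
\end{equation}

\emph{Step 2: the predator misses the routes.} Call a sequence \emph{unsafe at step $k$} if $D(x_k,L_k)$ meets $B(k\tau)$. We have
\[
\E\#B(k\tau)\le Z_{\lambda k\tau}(1)\le Ke^{(\Phi+\delta)\lambda sk/\sigma}.
\]
By (i) and (ii), $\mu[x_k=y]\le Ke^{-(\Phi-\delta)sk}$ for every $y$. Together with \eqref{eq:ball}, this gives
\[
\E\,\mu[\text{unsafe at step }k]\le K\exp\{-sk(\Phi(1-\lambda/\sigma)-O(\delta))\}.
\]
For small $\delta$ this is summable. So, almost surely, $\mu$-almost every sequence is unsafe at only finitely many steps.

From now on we condition on the type $2$ arrows. Choose $k_0$ so that the set $\mathcal{S}$ of sequences that are safe at all steps $k\ge k_0$ has $\mu(\mathcal{S})\ge\frac12$.

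\emph{Step 3: the second moment.} Put
\[
N_n=\int_{\mathcal{S}}\ \prod_{k=1}^n\frac{\mathbf{1}_{E_k}}{q_k}\,d\mu .
\]
Different steps use disjoint time intervals, so $\E N_n=\mu(\mathcal{S})\ge\frac12$, and
\[
\E N_n^2\le\iint\prod_{k=1}^n\frac{\Prob[E_k\cap E_k']}{q_kq_k'}\,d\mu\,d\mu .
\]
Here the primes refer to a second sequence $(x_k')$. The $k$th factor is always at most $1/q_k$. It equals $1$ if $|x_k,x_k'|>2L_k$, since the two events then depend on disjoint sets of arrows.

Let $j$ be the last index in $\{0,\dots,n\}$ with $|x_j,x_j'|\le2L_j$. The product is at most $1/(q_1\cdots q_j)$. By (i), the vertex $x_j$ determines this quantity. Hence \eqref{eq:ratio} and \eqref{eq:ball} yield
\begin{align*}
\E N_n^2&\le1+\sum_{j=1}^n\sum_y\frac{\mu[x_j=y]}{q_1\cdots q_j}\;\mu[x_j'\in D(y,2L_j)]\\
&\le1+K\sum_{j\ge1}\exp\{-sj(\Phi-4\Delta^2\log\sigma-O(\delta))\}.
\end{align*}
For small $\delta$ the series converges. By the Cauchy--Schwarz inequality, $\Prob[N_n>0]$ is bounded below uniformly in $n$.

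Consider the initial segments that carry positive mass within $\mathcal{S}$ and along which all the events $E_k$ occur. They form a tree. It is locally finite because $|x_{k-1},x_k|\le L_k$, and it reaches level $n$ exactly when $N_n>0$. So with positive probability it has an infinite branch. Concatenate the paths given by the events $E_k$ along this branch. For $k\ge k_0$, the resulting path stays in $D(x_k,L_k)$ during $[(k-1)\tau,k\tau]$, and this set does not meet $B(k\tau)$.
\end{proof}

Along a single ray of a tree, the lead of the prey over the predator is a random walk. Let $(U_n)$ start at $0$ and have independent increments distributed as $\theta(\zeta-\xi)$. Here $\xi$ and $\zeta$ are independent exponential variables with rates $1$ and $\lambda$. Put
\[
\kappa=\pi^2(1-\gamma),\qquad \alpha_c=\min_{z>0}\,(z+3\kappa/z^2)=\tfrac32(6\kappa)^{1/3}.
\]
For $\gamma=1/b$ this is the constant of Theorem \ref{thm:crit}.

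\begin{proposition}\label{prop:walk}
{\rm(a)} There is a non-negative martingale $M_n=M_n(U_1,\dots,U_n)$ of mean $1$ that vanishes unless $U_1,\dots,U_n>0$, and satisfies
\[
M_n\le Kn^{1/3}\gamma^{-n}e^{\alpha_cn^{1/3}}\qquad(n\ge1).
\]

{\rm(b)} Let $0<\alpha<\alpha_c$. For each $n$ there are events $H_1,\dots,H_n$, with $H_k$ determined by $U_1,\dots,U_k$, that cover $\{U_1,\dots,U_n>0\}$ and satisfy
\[
\sum_{k=1}^n\gamma^{-k}e^{\alpha k^{1/3}}\Prob[H_k]\longrightarrow0\qquad(n\to\infty).
\]
\end{proposition}

\begin{proof}
Let $\widetilde{\Prob}$ have density $\gamma^{-n}e^{U_n}$ with respect to $\Prob$ on the first $n$ steps. Under $\widetilde{\Prob}$ the increments have density $\frac r2e^{-r|x|}$, where $r=(\lambda+1)/(\lambda-1)$. Note that $\pi^2/r^2=\kappa$. Write $\mathcal{K}f(x)=\widetilde{\E}f(x+U_1)$.

Suppose that $\omega L+2\varphi=\pi$ with $0\le\varphi<\pi/2$. Let $f(x)=\sin(\omega x+\varphi)$ on $[0,L]$, and $f=0$ elsewhere. Integrate the sine over the whole line and subtract the two half-lines. For $x\in[0,L]$ this gives
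\begin{equation}\label{eq:sine}
\mathcal{K}f(x)=\frac{f(x)}{1+\omega^2/r^2}-\frac r2\big(e^{-rx}+e^{-r(L-x)}\big)\frac{r\sin\varphi-\omega\cos\varphi}{r^2+\omega^2}.
\end{equation}

(a) Let $\beta=(6\kappa)^{1/3}$ and $L_k=\beta k^{1/3}$. Let $f_k$ be the function above with $L=L_k$ and $\varphi=0$. By \eqref{eq:sine}, $f_k\le(1+\kappa/L_k^2)\,\mathcal{K}f_k$. By concavity of the sine, $f_{k-1}\le(L_k/L_{k-1})f_k$. Define
\[
M_n=\gamma^{-n}e^{U_n}\prod_{k=1}^n\frac{f_k(U_k)}{\mathcal{K}f_k(U_{k-1})}.
\]
This is a $\Prob$-martingale of mean $1$. It vanishes unless $0<U_k<L_k$ for $1\le k\le n$. Pairing $f_{k-1}(U_{k-1})$ with $\mathcal{K}f_k(U_{k-1})$, we get
\[
M_n\le\frac{\gamma^{-n}e^{L_n}}{\mathcal{K}f_1(0)}\prod_{k=2}^n\frac{L_k}{L_{k-1}}\Big(1+\frac{\kappa}{L_k^2}\Big)\le Kn^{1/3}\gamma^{-n}e^{(\beta+3\kappa/\beta^2)n^{1/3}}.
\]
Finally, $\beta+3\kappa/\beta^2=\alpha_c$.

(b) Take $\omega=\pi/(L+2/r)$ and $\varphi=\omega/r$. Then \eqref{eq:sine} gives $\mathcal{K}f\le f/(1+\omega^2/r^2)$ on $[0,L]$. Also $f\ge\sin\varphi\ge2/(rL+2)$ on $[0,L]$. So, from any starting point in $[0,L]$,
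\begin{equation}\label{eq:strip}
\widetilde{\Prob}[\text{the walk stays in $[0,L]$ for $j$ steps}]\le\Big(1+\frac{rL}2\Big)\Big(1+\frac{\pi^2}{(rL+2)^2}\Big)^{-j}.
\end{equation}

Next we choose a barrier. Solve $y(t)=1+\alpha t^{1/3}-\kappa\int_0^ty^{-2}$ for as long as $y>0$. The function $z=y/t^{1/3}$ satisfies
\[
3tz'=\alpha-z-3\kappa/z^2\le\alpha-\alpha_c<0.
\]
Hence $y$ tends to $0$ in finite time, and $y(t_1)=\frac12$ for some $t_1>0$. With $\eta=t_1^{-1/3}$, the function $\tilde y(t)=\eta\,y(t_1t)$ satisfies $\tilde y(t)=\eta+\alpha t^{1/3}-\kappa\int_0^t\tilde y^{-2}$ and $\tilde y(1)=\eta/2$. A step function $g>0$ that is uniformly close to $\tilde y$ on $[0,1]$ therefore satisfies
\begin{equation}\label{eq:barrier}
\alpha t^{1/3}-g(t)-\kappa\int_0^tg^{-2}\le-\frac\eta3\quad(0\le t\le1),\qquad \alpha-\kappa\int_0^1g^{-2}\le-\frac\eta3 .
\end{equation}

Now let $L_j=n^{1/3}g(j/n)$, and let $I_k$ be the event that $0<U_j\le L_j$ for $1\le j<k$. Put $H_k=I_k\cap\{U_k>L_k\}$ for $k<n$, and $H_n=I_n\cap\{U_n>0\}$. These events cover $\{U_1,\dots,U_n>0\}$. Apply \eqref{eq:strip} on each of the finitely many intervals on which $g$ is constant. Uniformly in $k\le n$,
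\[
\widetilde{\Prob}[I_k]\le\exp\Big\{-n^{1/3}\Big(\kappa\int_0^{k/n}g^{-2}-o(1)\Big)\Big\}.
\]
Moreover $\Prob[H_k]\le\gamma^ke^{-L_k}\widetilde{\Prob}[I_k]$ for $k<n$, and $\Prob[H_n]\le\gamma^n\widetilde{\Prob}[I_n]$. By \eqref{eq:barrier}, the sum in (b) is at most $n\exp\{-n^{1/3}(\eta/3-o(1))\}$.
\end{proof}

\section{The Escape model}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Here $\gamma=1/b$. Let $I(v)$ be the first time at which a type $1$ path from $\rho$ reaches $v$. Let $J(v)$ be the first time at which a type $2$ path from $\rho^-$ reaches $v$. The increments $\xi_v=I(v)-I(v^-)$, for $v\ne\rho$, and $\zeta_v=J(v)-J(v^-)$ are independent exponential variables with rates $1$ and $\lambda$.

Put $U(\rho)=0$, and $U(v)=\theta(J(v^-)-I(v))$ for $v\neq\rho$. Almost surely, type $1$ visits $v$ if and only if $U(w)>0$ for every $w\ne\rho$ on the path from $\rho$ to $v$. Since $U(v)-U(v^-)=\theta(\zeta_{v^-}-\xi_v)$, along each ray $U$ is the walk of Proposition \ref{prop:walk}.

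(a) Let $M(v)$ be the martingale of Proposition \ref{prop:walk}(a), evaluated along the path to $v$. Let $B_n=Kn^{1/3}\gamma^{-n}e^{\alpha_cn^{1/3}}$ be its bound, which increases with $n$. Put $N_n=\sum_{v\in C_n}\mu(v)M(v)$, so that $\E N_n=1$.

Let $v,w\in C_n$ have their last common ancestor at level $k$. Beyond level $k+1$, the increments along the two paths are independent of each other and of the earlier increments. The martingale property gives $\E[M(v)M(w)]\le B_{k+1}$. Hence
\[
\E N_n^2\le\sum_{k\ge0}B_{k+1}\sum_{z\in C_k}\mu(z)^2\le\sum_{k\ge0}B_{k+1}\,K\gamma^ke^{-\alpha k^{1/3}}<\infty .
\]
So $\Prob[N_n>0]$ is bounded below uniformly in $n$. When $N_n>0$, type $1$ reaches level $n$. Thus it survives with positive probability.

(b) We may assume $\alpha>0$. If type $1$ reaches level $n$, then for some $k\le n$ the event $H_k$ occurs along the path to some vertex of $C_k$. This has probability at most $\sum_k\#C_k\,\Prob[H_k]$, which tends to $0$ by Proposition \ref{prop:walk}(b).
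\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
Let $\lambda>\Lambda(b)$, so that $1/\gamma>b$. If type $1$ survives, then for some $x\in A(0)$ it visits an infinite connected set containing $x$. This set lies in the component $\T$ of $x$ in $G\setminus B(0)$. Root $\T$ at $x$. The set meets every cutset $\Pi$ of $\T$. By Propositions \ref{prop:laplace} and \ref{prop:upper}, this has probability at most $K\sum_{v\in\Pi}\gamma^{|v|}$. The infimum over $\Pi$ is $0$, because $1/\gamma>\br(\T)$.

Let $1<\lambda<\Lambda(b)$, so that $1/\gamma<b$. Take a component $\T$ with $\br(\T)=b$, rooted at some $x\in A(0)$. Choose $v\in\T$ that is farther from $x$ than every vertex of $B(0)$ and has $\br(\T_+(v))=b$. Type $2$ can enter $\T_+(v)$ only from $v^-$. By (H) and (M), it suffices to prove survival from the standard configuration on $\T_+(v)$.

Choose $b'$ with $1/\gamma<b'<b$. The tree $\T_+(v)$ carries a probability measure on its rays with $\mu(w)\le K(b')^{-|w|}$. This measure satisfies the hypothesis of Theorem \ref{thm:crit}(a), with $1/\gamma$ in place of $b$, for every $\alpha$.
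\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:laplace} and \ref{prop:upper}, for every initial configuration,
\begin{equation}\label{eq:visit}
\Prob[\text{type $1$ ever visits }y]\le K\gamma^{|y|/(e\Delta)}.
\end{equation}

\emph{Existence of $\lambda_c$.} Fix $\lambda>1$, and suppose that type $1$ dies out almost surely from one non-trivial configuration $(A',B')$. We show that it does so from every configuration $(A(0),B(0))$.

Let $\mathcal{C}$ be an infinite component of $G\setminus B'$ that meets $A'$. By (H) and (M), type $1$ dies out almost surely whenever it starts inside $\mathcal{C}$ and type $2$ starts from a finite set containing $B'$. The same holds for the image of $(\mathcal{C},B')$ under any automorphism.

The set $\mathcal{C}$ contains vertices arbitrarily far from $B'$, and every vertex is within a bounded distance of the orbit of $\rho$. So for every $n$ there is an automorphism $g$ with $D(\rho,n)\subset g\mathcal{C}$. Take $n$ so large that $A(0)\subset D(\rho,n)$. At some almost surely finite stopping time, type $2$ has covered $gB'$. If type $1$ has not visited $gB'$ by then, it is confined to $g\mathcal{C}$, and it dies out by the strong Markov property.

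By \eqref{eq:visit}, the survival probability is therefore at most $K\,\#B'\,\gamma^{n/(e\Delta)}$, where $K$ does not depend on $n$. Letting $n\to\infty$ proves the claim. In view of (M), we may define $\lambda_c$ as the supremum of $1$ and all $\lambda>1$ for which survival is possible.

\emph{Upper bound.} Survival requires a visit to $C_n$ for every large $n$. By \eqref{eq:visit}, such a visit has probability at most $K\,\#C_n\,\gamma^{n/(e\Delta)}$. This tends to $0$ if $\gamma\gr(G)^{e\Delta}<1$, that is, if $\lambda>\Lambda(\gr(G)^{e\Delta})$.

\emph{Lower bound.} We may assume $\gr(G)>1$. Let $1<\lambda<\gr(G)^{1/(4\Delta^2)}$. By \eqref{eq:Phi}, Proposition \ref{prop:escape} applies. By countability, there are an integer $n$, a vertex $x$ and a finite set $S$ such that, with positive probability, $B(n)=S$ and some type $1$ path from $x$ at time $n$ avoids $B(t)$ for all $t\ge n$. Such a path visits infinitely many vertices, because $B(t)$ eventually covers each vertex.

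The arrows after time $n$ are independent of the earlier ones. Hence type $1$ survives with positive probability from the configuration $(\{x\},S)$, and $\lambda_c\ge\lambda$.
\end{proof}

Finally, we show that nonamenability cannot replace quasi-transitivity in Theorem \ref{thm:main}.

\begin{proposition}\label{prop:example}
There is a nonamenable graph of maximal degree $4$ on which type $1$ dies out almost surely for every $\lambda>1$ and every initial configuration.
\end{proposition}

\begin{proof}
Take a binary tree with root $\rho$ and generations $V_n$. Replace each edge by a path of $50$ edges, called a \emph{long edge}. For each $n\ge1$, add a new binary tree of depth $n$ whose set of leaves is $V_n$, and call its root $z_n$. Put $z_0=\rho$, and join $z_{n-1}$ to $z_n$ for all $n\ge1$.

Let every vertex emit a unit of mass. Send the mass away from $z_n$ in the added trees, and away from $\rho$ along the long edges, splitting it evenly at each branching. The mass carried by an edge is bounded. So every finite set $S$ has at least $\#S/K$ boundary edges, and the graph is nonamenable.

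Since $|z_n|=n$, the bound \eqref{eq:visit}, which needs only bounded degrees, shows that type $1$ visits finitely many of the $z_n$. Fix $j$ so large that $V_j\cup\{z_j\}$ separates $A(0)$ from infinity. Suppose that type $1$ survives without visiting any $z_i$ with $i\ge j$. It is enough to show that this has probability zero.

On this event, for every $n>j$, type $1$ reaches $V_n$ along a self-avoiding path that contains at least $n-j$ long edges. At most $K4^{a+i}$ self-avoiding paths from $A(0)$ consist of $a$ long edges and $i$ other edges. By an exponential Markov inequality, a given one can be followed by time $9n$ with probability at most $e^{63n}8^{-50a-i}$. The sum over $a\ge n-j$ and $i\ge0$ is at most $K(4e^{63}8^{-50})^n$, which tends to $0$.

On the other hand, every vertex of $V_n$ is within distance $2n+K$ of $B(0)$. Hence
\[
\Prob[V_n\not\subset B(9n)]\le K\,2^n\,2^{2n}e^{-9n/2}\longrightarrow0 .
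\]
So, with probability tending to one, type $2$ covers $V_n$ before type $1$ can arrive by such a path.
\end{proof}

\end{document}
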